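# Exact Values and Optimal Hardness for the $p\to q$ Grothendieck Constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_{p,q}$ be the best constant in Grothendieck's inequality for real operators from $L_p$ to $L_q$, and let $\gamma_r$ be the $L_r$ norm of a standard Gaussian. We prove that
$$
K_{p,q}=\frac{\gamma_p}{\gamma_q}\qquad\text{whenever}\qquad 1\le q<2<p\le\frac{11}{5}\quad\text{and}\quad 5p+2q\le14 .
$$
These appear to be the first exact values in the range $q<2<p$, which Defant and Junge left open in 1997. We also show that the formula fails when $p+q>4$. The lower bound follows the strategy of Saha et al. for the classical Grothendieck constant: we prove an affine constraint on the correlation coefficients of all rounding schemes. Our constraint involves every odd coefficient, and it is tight. Finally, under the Unique Games Conjecture, we show that $K_{p,q}$ is the approximation threshold of the $p\to q$ matrix norm for all $q<2<p$.

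## 1 Introduction

Fix $1\le q<2<p\le\infty$, and write $r^*$ for the exponent conjugate to $r$. Krivine's extension [Kri74] of Grothendieck's inequality gives a constant $K$ such that, for every bounded operator $S:L_p\to L_q$ and all $f_1,\dots,f_n\in L_p$,
$$
\Big\|\Big(\sum_k (Sf_k)^2\Big)^{1/2}\Big\|_q\le K\,\|S\|\,\Big\|\Big(\sum_k f_k^2\Big)^{1/2}\Big\|_p. \tag{1}
$$
We call the least such constant $K_{p,q}$. All scalars are real. The Grothendieck constant is $K_G=K_{\infty,1}$.

The constant is also an integrality gap. For a matrix $A=(a_{ij})$, put
$$
\|A\|_{p\to q}=\max_{\|x\|_p,\,\|y\|_{q^*}\le1}\sum_{i,j}a_{ij}x_jy_i,
\qquad
\operatorname{SDP}(A)=\max\sum_{i,j}a_{ij}\langle u_j,v_i\rangle .
$$
The second maximum is over Euclidean vectors with $\|(|u_j|)_j\|_p\le1$ and $\|(|v_i|)_i\|_{q^*}\le1$. It is a convex program in their Gram matrix and can be solved in polynomial time [Nes98, BGGLT19]. Approximation by simple functions gives $K_{p,q}=\sup_A\operatorname{SDP}(A)/\|A\|_{p\to q}$.

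Defant and Junge [DJ97] computed the best constants in the $\ell_r$-valued versions of (1) for all exponents, with one exception. The exception is (1) itself with $q<2<p$, and we know of no exact value in that range.

For lower bounds, the projection onto linear functions of a Gaussian vector gives
$$
K_{p,q}\ge\frac1{\gamma_{p^*}\gamma_q}. \tag{2}
$$
Bhattiprolu, Ghosh, Guruswami, Lee and Tulsiani [BGGLT19] proved that approximating $\|A\|_{p\to q}$ within any smaller factor is NP-hard. More is known at $(\infty,1)$. There, Raghavendra and Steurer [RS09] proved Unique Games hardness up to $K_G$. Heilman [Hei26] and Jones and Malavolta [JM26] improved the Davie–Reeds lower bound, and Saha et al. [SLX+26] proved $K_G\ge6\pi/11$. See [GFL26, HJM26a, HJM26b] for later work on the real and complex constants.

For upper bounds, the Gaussian averaging argument of Marcinkiewicz and Zygmund [MZ39] gives
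$$
K_{p,q}\le\frac{\gamma_p}{\gamma_q}. \tag{3}
$$
Steinberg [Ste05] used this bound algorithmically. Transposition gives $K_{p,q}=K_{q^*,p^*}$, and hence also $K_{p,q}\le\gamma_{q^*}/\gamma_{p^*}$. A generalization of Krivine's rounding in [BGGLT19] comes within a factor $1.15$ of (2).

**This work.** We prove three results.

1. **Lower bound.** The bound (3) is sharp on a region with nonempty interior (Theorem 5.1). For example,
$$
K_{p,1}=K_{\infty,p^*}=\sqrt{\pi/2}\;\gamma_p\qquad\text{for }2<p\le\tfrac{11}{5}.
$$
We also show that (2) is strict for all $q<2<p$ (Proposition 8.2).

2. **Upper bound.** The bound (3) is strict when $p-2>2-q$ (Theorem 4.2). As $q\to2$, Theorem 5.1 gives equality for $p-2\le(1-o(1))(2-q)$. The two results therefore match to first order at $(2,2)$.

3. **Hardness.** Under the Unique Games Conjecture, the program $\operatorname{SDP}(A)$ gives the optimal approximation of $\|A\|_{p\to q}$ for all $q<2<p$ (Theorem 9.1). This closes the gap between algorithm and hardness in [BGGLT19].

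The hardness result covers the whole range, but the closed formula covers only part of it. We do not locate the curve on which (3) stops being sharp, and we obtain no new bound on $K_G$.

## 2 Technical Overview

We describe the ideas behind each result before giving the proofs.

### 2.1 The upper bound

**Rounding schemes.** A scheme is a pair of functions $f\in L_p$ and $g\in L_{q^*}$ on Gaussian space. On inputs with correlation $t$, their outputs have expected product $H(t)=\sum_m b_mt^m$. If $H(t)=b_1t$ with $b_1>0$, the scheme proves $K_{p,q}\le\|f\|_p\|g\|_{q^*}/b_1$.

**The linear scheme.** When $p<\infty$, we may take $f(x)=x$. Then $H$ is linear for every $g$, and the best choice of $g$ gives (3). A small cubic term in $f$ lowers $\|f\|_p$ at relative rate $p-2$. It also creates a coefficient $b_3$ at relative rate $2-q$. This trade is profitable when $p+q>4$.

### 2.2 The lower bound

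**Affine coefficient inequalities.** Saha et al. [SLX+26] bound $K_G$ from below by proving a constraint on $(b_1,b_3)$ that holds for every scheme in every dimension. Because the constraint is affine, mixing schemes cannot evade it. We look for a constraint
$$
b_1+\mu_3b_3+\mu_5b_5+\cdots\le\frac{\gamma_q}{\gamma_p}\|f\|_p\|g\|_{q^*},
$$
which would certify that the linear scheme is optimal.

**Choosing the weights.** The linear scheme attains equality here, so it must be a critical point. This determines every odd weight:
$$
\mu_{2j+1}=\prod_{i=1}^j\frac{2i-p}{2i-q}.
$$

**Reduction to fibers.** As in [SLX+26], we rotate the linear part of a function onto one coordinate $x$, and then work on lines parallel to that coordinate. Hölder's inequality replaces the two norms by $L_2$ norms with weights $|x|^{p-2}$ and $|x|^{q-2}$. The choice of $\mu$ makes the cross terms cancel. What remains follows from a one-dimensional Hardy inequality for Hermite expansions.

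### 2.3 Hardness

Affine coefficient inequalities can certify every number below $K_{p,q}$. Each such inequality is also a dictatorship test, in which dictators score $\mu_1$. This is the route of [RS09]. The extra step is to move unbounded functions from the cube to Gaussian space without increasing their $L_p$ norms, and we do this with a coupling.

# Part I. The Upper Bound

## 3 Rounding Schemes

### 3.1 Preliminaries on Gaussian moments

Norms and inner products of functions on $\mathbb R^n$ refer to the standard Gaussian measure. Let $X$ be a standard Gaussian. For $b>-1$, put
$$
m_b=\mathbb E|X|^b=\frac{2^{b/2}}{\sqrt\pi}\,\Gamma\Big(\frac{b+1}2\Big),
$$
so that $\gamma_r=m_r^{1/r}$. The recurrence and reflection formulas for $\Gamma$ give
$$
m_{b+2}=(b+1)m_b,\qquad m_am_{-a}=\frac1{\cos(\pi a/2)}\quad(0<a<1). \tag{4}
$$
We write $x^{\langle r\rangle}=\operatorname{sgn}(x)|x|^r$.

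Let $\mathrm{He}_k$ be the monic Hermite polynomials, and let $h_k=\mathrm{He}_k/\sqrt{k!}$. For $\sigma\in\{0,1\}$ and $b+2\sigma>-1$,
$$
\mathbb E\big[X^\sigma|X|^b\,\mathrm{He}_{2j+\sigma}(X)\big]=m_{b+2\sigma}\prod_{i=0}^{j-1}(b-2i). \tag{5}
$$
For large $b$, this follows by integrating by parts $2j+\sigma$ times. Both sides are analytic in $b$, so it holds throughout the stated range.

Let $P_m$ be the orthogonal projection onto Hermite polynomials of total degree $m$. It commutes with rotations.

### 3.2 Schemes and their correlation coefficients

**Definition 3.1 (Rounding scheme).** A *scheme* is a pair $f\in L_p(\mathbb R^n)$, $g\in L_{q^*}(\mathbb R^n)$, for some $n$. Its *correlation coefficients* are $b_m=\langle P_mf,P_mg\rangle$.

Both functions lie in $L_2$. If $Y,Y'$ are standard Gaussian vectors with coordinatewise correlation $t\in[-1,1]$, then $\mathbb E[f(Y)g(Y')]=\sum_mb_mt^m$.

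**Lemma 3.2 (Rounding).** *For every matrix $A$, there are numbers $(S_m)_{m\ge0}$ with $|S_m|\le S_1=\operatorname{SDP}(A)$ such that every scheme satisfies*
$$
\sum_mS_mb_m\le\|A\|_{p\to q}\,\|f\|_p\|g\|_{q^*}.
$$

*Proof.* Write optimal vectors as $u_j=|u_j|\hat u_j$ and $v_i=|v_i|\hat v_i$, with $\hat u_j,\hat v_i$ unit vectors. Set
$$
S_m=\sum_{i,j}a_{ij}|u_j||v_i|\langle\hat u_j,\hat v_i\rangle^m .
$$
The vectors $|u_j|\hat u_j^{\otimes m}$ and $\pm|v_i|\hat v_i^{\otimes m}$ are feasible, so $|S_m|\le S_1$.

Let $G$ be a matrix with $n$ rows and independent standard Gaussian entries. Put $x_j=|u_j|f(G\hat u_j)$ and $y_i=|v_i|g(G\hat v_i)$. Then
$$
\sum_mS_mb_m=\mathbb E\sum_{i,j}a_{ij}x_jy_i\le\|A\|_{p\to q}\,\mathbb E\big[\|x\|_p\|y\|_{q^*}\big].
$$
The random variable $\|x\|_p$ has $L_p$ norm at most $\|f\|_p$. Similarly, $\|y\|_{q^*}$ has $L_{q^*}$ norm at most $\|g\|_{q^*}$. Since $1/p+1/q^*<1$, Hölder's inequality finishes the proof. ∎

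## 4 The Linear and Cubic Schemes

In this section $p<\infty$ and $g(x)=x^{\langle q-1\rangle}$. Thus $\|g\|_{q^*}=m_q/\gamma_q$.

**Proposition 4.1 (Marcinkiewicz–Zygmund bound).** $K_{p,q}\le\gamma_p/\gamma_q$.

*Proof.* For $f(x)=x$, we have $b_1=m_q$, and all other coefficients vanish. Apply Lemma 3.2. ∎

**Theorem 4.2 (Cubic improvement).** *If $p+q>4$, then $K_{p,q}<\gamma_p/\gamma_q$.*

*Proof.* Take $f=x-\varepsilon\,\mathrm{He}_3(x)$ with $\varepsilon>0$ small. By (5),
$$
\mathbb E\big[X^{\langle r-1\rangle}\mathrm{He}_3(X)\big]=(r-2)m_r .
$$
The case $r=q$ shows that the only nonzero coefficients are $b_1=m_q$ and $b_3=\varepsilon(2-q)m_q$. The case $r=p$ gives $\|f\|_p=\gamma_p\big(1-\varepsilon(p-2)+o(\varepsilon)\big)$. Since $S_3\ge-S_1$, Lemma 3.2 yields
$$
K_{p,q}\le\frac{\gamma_p}{\gamma_q}\cdot\frac{1-\varepsilon(p-2)+o(\varepsilon)}{1-\varepsilon(2-q)} .
$$
The second factor is less than $1$ for small $\varepsilon$. ∎

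# Part II. The Lower Bound

## 5 Proof Overview

For $0<a\le\frac12$, define
$$
\kappa(a)=1+\sqrt2\sin\frac{\pi a}4,\qquad
\Phi(a)=a(1+a)\,\kappa(a)\tan\frac{\pi a}2,\qquad
\Psi(a)=\frac{a(1-a)}{\kappa(a)}\sin\frac{\pi a}2 .
$$
Call a pair $(\delta,s)$ *admissible* if $0<\delta\le s\le\frac12$ and $\Phi(\delta)\le\Psi(s)$.

**Theorem 5.1 (Exact value).** *Let $(\delta,s)$ be admissible. If $p=2+\delta$ and $1\le q\le2-s$, then*
$$
K_{p,q}=\frac{\gamma_p}{\gamma_q}.
$$
*In particular, this formula holds in each of the following cases:*

1. *$p\le11/5$ and $5p+2q\le14$;*
2. *$p-2\le c\,(2-q)$, where $c<1$ is fixed and $q$ is sufficiently close to $2$.*

Section 6 proves an affine coefficient inequality for $q=2-s$. Section 7 turns it into a lower bound and extends that bound to smaller $q$. Section 8 shows that inequalities of this kind characterize $K_{p,q}$ for all exponents.

## 6 Proof of the Affine Coefficient Inequality

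Throughout this section, $(\delta,s)$ is admissible, $p=2+\delta$ and $q=2-s$. Set $\mu_m=0$ for even $m$, and
$$
\mu_{2j+1}=\prod_{i=1}^j\frac{2i-p}{2i-q},\qquad T=\sum_m\mu_mP_m .
$$
Thus $\mu_1=1$. For $j\ge1$,
$$
|\mu_{2j+1}|=\frac\delta s\prod_{i=1}^{j-1}\frac{2i-\delta}{2i+s}, \tag{6}
$$
which decreases in $j$. In particular, $T$ is bounded and self-adjoint on $L_2$.

**Theorem 6.1 (Affine coefficient inequality).** *Every scheme, in every dimension, satisfies*
$$
\sum_m\mu_mb_m\le\frac{\gamma_q}{\gamma_p}\|f\|_p\|g\|_{q^*}.
$$
*Equivalently, $\|Tf\|_q/\gamma_q\le\|f\|_p/\gamma_p$ for all $f\in L_p(\mathbb R^n)$.*

### 6.1 Reduction to a weighted quadratic inequality

Rotate coordinates so that the input is $(x,y)\in\mathbb R\times\mathbb R^{n-1}$ and $P_1f=cx$. Write $f=cx+\varphi$, so that $P_1\varphi=0$ and $Tf=cx+T\varphi$.

Hölder's inequality gives, for any function $F$,
$$
\mathbb E|F|^q\le\big(\mathbb E|x|^{-s}F^2\big)^{q/2}m_q^{s/2},
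\qquad
\mathbb E|x|^{\delta}F^2\le\|F\|_p^2\,m_p^{\delta/p}.
$$
Apply the first bound to $Tf$ and the second to $f$, and expand the squares. We obtain
$$
\frac{\|Tf\|_q^2}{\gamma_q^2}\le c^2+2c\,\frac{\langle x^{\langle q-1\rangle},T\varphi\rangle}{m_q}+\frac{\mathbb E|x|^{-s}(T\varphi)^2}{m_q}
$$
and
$$
\frac{\|f\|_p^2}{\gamma_p^2}\ge c^2+2c\,\frac{\langle x^{\langle p-1\rangle},\varphi\rangle}{m_p}+\frac{\mathbb E|x|^{\delta}\varphi^2}{m_p}.
$$

By (5), the inner product of $x^{\langle r-1\rangle}/m_r$ with $\mathrm{He}_{2j+1}(x)$ is $\prod_{i=1}^j(r-2i)$. Hence
$$
T\Big(\frac{x^{\langle q-1\rangle}}{m_q}\Big)=\frac{x^{\langle p-1\rangle}}{m_p}.
$$
Since $T$ is self-adjoint, the two middle terms above are equal. It remains to prove
$$
\boxed{\ \frac{\mathbb E|x|^{-s}(T\varphi)^2}{m_q}\le\frac{\mathbb E|x|^{\delta}\varphi^2}{m_p}\qquad\text{whenever }P_1\varphi=0.\ } \tag{7}
$$

### 6.2 The fiber inequality

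For $k\ge0$, let $j(k)=\max\{1,\lfloor k/2\rfloor\}$ and
$$
\Lambda_k(a)=\kappa(a)\,m_{-a}\prod_{i=1}^{j(k)-1}\frac{2i+a}{2i-a}.
$$

**Lemma 6.2 (Fiber inequality).** *Let $0<a\le\frac12$ and $u=\sum_ku_kh_k\in L_2(\mathbb R)$. Then*
$$
\mathbb E|X|^{-a}u(X)^2\le\sum_k\Lambda_k(a)\,u_k^2
\qquad\text{and}\qquad
\sum_k\frac{u_k^2}{\Lambda_k(a)}\le\mathbb E|X|^{a}u(X)^2 .
$$

This is a Hermite form of the fractional Hardy inequality. Appendix A proves it by Schur's test, the usual tool for such bounds, with an explicit test function.

Expand $\varphi(x,y)=\sum_k\varphi_k(y)h_k(x)$, and expand $T\varphi$ in the same way. The operator $T$ multiplies the degree-$d$ part of $\varphi_k$ by $\mu_{k+d}$. The even weights vanish and $P_1\varphi=0$. Therefore only odd total degrees $k+d\ge\max\{k,3\}$ contribute, and the least of these is $2j(k)+1$. By (6),
$$
\|(T\varphi)_k\|_2\le|\mu_{2j(k)+1}|\,\|\varphi_k\|_2 .
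$$
Now apply Lemma 6.2 for each fixed $y$ and average over $y$. This gives
$$
\mathbb E|x|^{-s}(T\varphi)^2\le\sum_k\Lambda_k(s)\,\mu_{2j(k)+1}^2\|\varphi_k\|_2^2,
\qquad
\sum_k\frac{\|\varphi_k\|_2^2}{\Lambda_k(\delta)}\le\mathbb E|x|^\delta\varphi^2 .
$$
So (7) follows if, for every $k$,
$$
E_k:=\frac{m_p}{m_q}\,\mu_{2j(k)+1}^2\,\Lambda_k(s)\Lambda_k(\delta)\le1. \tag{8}
$$

### 6.3 The final inequality

By (4), we have $m_q=(1-s)m_{-s}$ and $m_pm_{-\delta}=(1+\delta)/\cos(\pi\delta/2)$. Together with (6), this gives
$$
E_k=\frac{\delta^2}{s^2}\cdot\frac{(1+\delta)\,\kappa(\delta)\kappa(s)}{(1-s)\cos(\pi\delta/2)}\prod_{i=1}^{j(k)-1}\frac{4i^2-\delta^2}{4i^2-s^2}.
$$
Each factor in the product is at least $1$, because $\delta\le s$. By Euler's product for the sine, the infinite product equals
$$
\frac{s\sin(\pi\delta/2)}{\delta\sin(\pi s/2)} .
$$
Hence $E_k\le\Phi(\delta)/\Psi(s)\le1$. This proves (8), and with it Theorem 6.1. ∎

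## 7 The Affine Coefficient Inequality Determines the Constant

To reach smaller values of $q$, we use the classical embedding by stable random variables.

**Fact 7.1 ([BDK66]).** *If $1\le q\le r\le2$, then $L_r(\mathbb R^n)$ embeds linearly and isometrically into an $L_q$ space.*

*Proof of Theorem 5.1.* Put $r=2-s$. Let $T$ be the operator of Section 6 for the exponents $(p,r)$, and let $J$ be the embedding of Fact 7.1. By Theorem 6.1, the operator $S=JT:L_p(\mathbb R^n)\to L_q$ has norm at most $\gamma_r/\gamma_p$.

Since $T$ fixes linear functions, $\|S(\sum_k\xi_kx_k)\|_q=\gamma_r|\xi|$ for every $\xi\in\mathbb R^n$. Take $q$-th powers and average over a standard Gaussian $\xi$. This gives
$$
\gamma_q\,\Big\|\Big(\sum_k(Sx_k)^2\Big)^{1/2}\Big\|_q=\gamma_r\,(\mathbb E|\xi|^q)^{1/q}.
$$
Inequality (1) with $f_k=x_k$ therefore yields
$$
K_{p,q}\ge\frac{\gamma_p}{\gamma_q}\cdot\frac{(\mathbb E|\xi|^q)^{1/q}}{(\mathbb E|\xi|^p)^{1/p}} .
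$$
The last ratio tends to $1$ as $n\to\infty$. Proposition 4.1 gives the matching upper bound.

It remains to check the two cases. The function $\Phi(a)/a^2$ is increasing, the function $\Psi(a)/a^2$ is decreasing, and both tend to $\pi/2$ as $a\to0$. Case 2 follows by taking $s=2-q$.

In case 1, put $\delta=p-2$ and $s=5\delta/2$. The hypotheses give $s\le\frac12$ and $q\le2-s$. We have
$$
\Phi(\tfrac15)<0.24\cdot1.23\cdot0.33<0.1,
\qquad
\Psi(\tfrac12)>\frac{0.25\cdot0.7}{1.55}>0.1 .
$$
By monotonicity,
$$
\Phi(\delta)\le25\delta^2\,\Phi(\tfrac15)=4s^2\,\Phi(\tfrac15)<4s^2\,\Psi(\tfrac12)\le\Psi(s).
$$
So $(\delta,s)$ is admissible. ∎

## 8 Affine Coefficient Inequalities are Optimal

We return to arbitrary $1\le q<2<p\le\infty$. For a bounded sequence $\mu=(\mu_m)_{m\ge0}$, put $T_\mu=\sum_m\mu_mP_m$. Let $N(\mu)$ be the least constant such that every scheme satisfies
$$
\sum_m\mu_mb_m\le N(\mu)\,\|f\|_p\|g\|_{q^*}.
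$$
The next lemma plays the role that the Naor–Regev theorem [NR14] plays in [SLX+26]. For $(p,q)=(\infty,1)$, the construction is that of [RS09].

**Lemma 8.1 (Optimality).** $K_{p,q}=\sup\{1/N(\mu):\mu_1=1\}$.

*Proof.* For a nonzero matrix $A$, Lemma 3.2 with $\mu_m=S_m/S_1$ gives $1/N(\mu)\ge\operatorname{SDP}(A)/\|A\|_{p\to q}$. So the supremum is at least $K_{p,q}$.

Conversely, let $\mu_1=1$, and put $f_k=x_k/|x|$ on $\mathbb R^n$. Then $\sum_kf_k^2=1$, so (1) gives
$$
\sum_k\langle T_\mu f_k,f_k\rangle\le K_{p,q}N(\mu).
$$
As $n\to\infty$, we have $\sum_k\|f_k-x_k/\sqrt n\|_2^2\to0$. Since $T_\mu$ is bounded on $L_2$, the left side tends to $\mu_1=1$. ∎

A cubic perturbation, of the kind used in [Hei26, JM26], now improves (2) everywhere.

**Proposition 8.2.** *For all $q<2<p$, we have $K_{p,q}>1/(\gamma_{p^*}\gamma_q)$.*

*Proof.* Put $N_0=\gamma_{p^*}\gamma_q$, and consider schemes with $\|f\|_p,\|g\|_{q^*}\le1$. Rotate so that $P_1f$ is a nonnegative multiple of a coordinate $x$. Hölder's inequality gives $b_1=\langle f,x\rangle\langle g,x\rangle\le N_0$.

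Suppose that $b_1\to N_0$ along a sequence of schemes. Then $\langle f,x\rangle\to\gamma_{p^*}$, so the $L_2$ distance from $f$ to $(x/\gamma_{p^*})^{\langle p^*-1\rangle}$ tends to zero. For $p<\infty$, this follows from uniform convexity. For $p=\infty$, it follows from $\mathbb E|x|\,|f-\operatorname{sgn}x|\to0$. In the same way, $g$ approaches $(x/\gamma_q)^{\langle q-1\rangle}$. By (5),
$$
b_3\to N_0(2-p^*)(2-q)/6>0 .
$$

Thus there are $c,\theta>0$ such that $b_1\ge N_0-\theta$ implies $b_3\ge c$. Since $|b_3|\le1$, all schemes with $\|f\|_p,\|g\|_{q^*}\le1$ satisfy
$$
b_1-\tfrac\theta2\,b_3\le N_0-\tfrac\theta2\min\{c,1\}.
$$
Apply Lemma 8.1. ∎

# Part III. Hardness of Approximation

## 9 From Affine Inequalities to Hardness

A Unique Games instance is a biregular bipartite graph on $W\cup V$, with a permutation $\pi_{wv}$ of $[R]$ on each edge. A labeling $\ell$ satisfies the edge $wv$ if $\ell(v)=\pi_{wv}(\ell(w))$. The value of the instance is the largest fraction of edges that one labeling satisfies.

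The Unique Games Conjecture [Kho02] states that for each $\zeta>0$ there is an $R$ for which it is NP-hard to distinguish value at least $1-\zeta$ from value at most $\zeta$. A proof has been announced in [Ope26]. We keep the conjecture as a hypothesis.

**Theorem 9.1 (Optimal hardness).** *Assume the Unique Games Conjecture, and let $1\le q<2<p\le\infty$. It is NP-hard to approximate $\|A\|_{p\to q}$ within any constant factor smaller than $K_{p,q}$.*

For $F:\{\pm1\}^R\to\mathbb R$, write $\operatorname{Inf}_i^{\le D}(F)=\sum_{I\ni i,\,|I|\le D}\widehat F(I)^2$. The following lemma is proved in Appendix B.

**Lemma 9.2 (Transfer to Gaussian space).** *Let $0<\varepsilon<1$, $\rho=1-\varepsilon$ and $M\ge1$. There are $D\ge1$ and $\tau>0$ with the following property. Suppose that $\|F\|_2\le M$ and that $\operatorname{Inf}_i^{\le D}(F)\le\tau$ for all $i$. Put*
$$
Q_F(z)=\sum_{|I|\le D}\rho^{|I|}\widehat F(I)\prod_{i\in I}z_i .
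$$
*Then there is a function $\widetilde F$ on Gaussian space $\mathbb R^{R+1}$ such that $\|\widetilde F-Q_F\|_2\le\varepsilon$, and $\|\widetilde F\|_a\le\|F\|_a$ for every $a\in[1,\infty]$.*

*Proof of Theorem 9.1.* Fix a bounded sequence $\mu$ with $\mu_1=1$. Put $N=N(\mu)$ and $L=\sup_m|\mu_m|$. By Lemma 8.1, it suffices to prove hardness for every factor smaller than $1/N$.

Fix a small $\varepsilon>0$, and let $r=\min\{p,q^*,4\}>2$. Choose $M\ge1$ with $M^{2-r}\le\varepsilon^2$, and take $D,\tau$ from Lemma 9.2. Finally, choose $\zeta\le\varepsilon$ so small that
$$
(8DM^4\zeta/\tau^2)^{1-2/r}\le\varepsilon .
$$

**The reduction.** Give $V\times\{\pm1\}^R$ the uniform probability measure. For a function $f=(f_v)_{v\in V}$ on this set, put
$$
F_w(z)=\mathbb E_{v\sim w}\,f_v(z\circ\pi_{wv}^{-1}).
$$
Define $G_w$ from $g$ in the same way, and set
$$
B(f,g)=\mathbb E_w\sum_{|I|\le D}\mu_{|I|}\,\rho^{2|I|}\,\widehat{F_w}(I)\,\widehat{G_w}(I). \tag{9}
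$$
Note that $|B(f,g)|\le L\|f\|_2\|g\|_2$.

Up to a known scaling, the maximum of $B$ over $\|f\|_p,\|g\|_{q^*}\le1$ is the $p\to q$ norm of a matrix of polynomial size. Rounding $\mu_0,\dots,\mu_D$ and $\rho$ to rationals changes this maximum by an arbitrarily small constant.

**Completeness.** Suppose that $\ell$ satisfies at least a $1-\zeta$ fraction of the edges. Take $f_v(z)=g_v(z)=z_{\ell(v)}$. Then $F_w$ is linear, and $\widehat{F_w}(\{\ell(w)\})$ is the fraction of satisfied edges at $w$. Hence
$$
B(f,g)\ge\rho^2(1-\zeta)^2\ge(1-\varepsilon)^4 .
$$

**Soundness.** Suppose that the value is at most $\zeta$, and let $\|f\|_p,\|g\|_{q^*}\le1$.

Replace $f_v$ by zero whenever $\|f_v\|_2>M$, and do the same for $g$. Since $\mathbb E_v\|f_v\|_2^r\le1$, this changes $f$ by at most $\varepsilon$ in $L_2$, and likewise for $g$. So $B(f,g)$ changes by at most $2L\varepsilon$, and no norm increases.

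Call $w$ *influential* if $F_w$ or $G_w$ has a coordinate $i$ with $\operatorname{Inf}_i^{\le D}>\tau$, and label $w$ by such an $i$. Let $\beta$ be the fraction of influential vertices. For each $v$, list the coordinates where $f_v$ or $g_v$ has $\operatorname{Inf}^{\le D}\ge\tau/2$. Each list has at most $4DM^2/\tau$ entries.

Influences are convex and at most $M^2$. Therefore, if $w$ is influential, at least a $\tau/(2M^2)$ fraction of its neighbors $v$ have $\pi_{wv}(i)$ in their list. Labeling each $v$ at random from its list shows that $\beta\tau^2/(8DM^4)\le\zeta$.

By Hölder's inequality, the influential vertices contribute to (9) at most
$$
L\,\mathbb E_w\big[\mathbf 1_{w\text{ influential}}\,\|F_w\|_2\|G_w\|_2\big]\le L\beta^{1-2/r}\le L\varepsilon .
$$

For any other $w$, the inner sum in (9) equals the Gaussian inner product $\langle T_\mu Q_{F_w},Q_{G_w}\rangle$. By Lemma 9.2 and the definition of $N$, it is at most
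$$
N\,\|F_w\|_p\|G_w\|_{q^*}+L\varepsilon\big(\|F_w\|_2+\|G_w\|_2\big).
$$
By convexity and Hölder's inequality, the average of this expression over $w$ is at most $N+2L\varepsilon$.

In total, the original functions satisfy $B(f,g)\le N+5L\varepsilon$. The ratio $(1-\varepsilon)^4/(N+5L\varepsilon)$ tends to $1/N$ as $\varepsilon\to0$. ∎

In the region of Theorem 5.1, the threshold is therefore $\gamma_p/\gamma_q$, and the linear scheme is an optimal rounding.

**Statement on AI use.** This paper was written by an AI model, Claude. No proof depends on a computer calculation.

## References

- [BDK66] J. Bretagnolle, D. Dacunha-Castelle, J.-L. Krivine. Lois stables et espaces $L^p$. *Ann. Inst. H. Poincaré B* 2, 1966.
- [BGGLT19] V. Bhattiprolu, M. Ghosh, V. Guruswami, E. Lee, M. Tulsiani. Approximability of $p\to q$ matrix norms: generalized Krivine rounding and hypercontractive hardness. *SODA*, 2019.
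- [DJ97] A. Defant, M. Junge. Best constants and asymptotics of Marcinkiewicz–Zygmund inequalities. *Studia Math.* 125, 1997.
- [GFL26] S. Guo, E. X. Fang, J. Lu. An improved lower bound for the complex Grothendieck constant. arXiv:2609.07000.
- [Hei26] S. Heilman. A lower bound for Grothendieck's constant. arXiv:2603.22616.
- [HJM26a] S. Heilman, C. Jones, G. Malavolta. Sharper bounds for the complex Grothendieck constant. arXiv:2609.25462.
- [HJM26b] S. Heilman, C. Jones, G. Malavolta. Primal/dual method for the Grothendieck constant. arXiv:2610.10477.
- [JM26] C. Jones, G. Malavolta. The Grothendieck constant is strictly larger than Davie–Reeds' bound. arXiv:2603.30039.
- [Kho02] S. Khot. On the power of unique 2-prover 1-round games. *STOC*, 2002.
- [Kri74] J.-L. Krivine. Théorèmes de factorisation dans les espaces réticulés. *Séminaire Maurey–Schwartz*, 1973–74.
- [MOO10] E. Mossel, R. O'Donnell, K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. *Ann. of Math.* 171, 2010.
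- [MZ39] J. Marcinkiewicz, A. Zygmund. Quelques inégalités pour les opérations linéaires. *Fund. Math.* 32, 1939.
- [Nes98] Yu. Nesterov. Semidefinite relaxation and nonconvex quadratic optimization. *Optim. Methods Softw.* 9, 1998.
- [NR14] A. Naor, O. Regev. Krivine schemes are optimal. *Proc. Amer. Math. Soc.* 142, 2014.
- [OD14] R. O'Donnell. *Analysis of Boolean Functions.* Cambridge University Press, 2014.
- [Ope26] OpenAI. The Unique Games Theorem. Preprint, github.com/openai/math, 2026.
- [RS09] P. Raghavendra, D. Steurer. Towards computing the Grothendieck constant. *SODA*, 2009.
- [SLX+26] R. Saha, A. Li, A. Xue, S. Chaudhuri, A. Klivans, P. K. Kothari, R. Meka. New lower and upper bounds for the Grothendieck constant. arXiv:2608.11158.
- [Ste05] D. Steinberg. *Computation of matrix norms with applications to robust optimization.* M.Sc. thesis, Technion, 2005.

## Appendix A. Proof of the Fiber Inequality

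We begin with the first inequality of Lemma 6.2. By Fatou's lemma, we may assume that $u$ is a polynomial. By continuity in $a$, we may then assume that $a<\frac12$.

The weight $|x|^{-a}$ is even, so the even and odd parts of $u$ can be treated separately. Fix a parity $\sigma\in\{0,1\}$, write $\kappa=\kappa(a)$, and put
$$
e_j=(-1)^jh_{2j+\sigma},\qquad M_{ij}=\mathbb E\big[|X|^{-a}e_i(X)e_j(X)\big].
$$

**The matrix is nonnegative.** Let $\alpha=\sigma-\frac12$. The function $e_j$ is a positive multiple of $x^\sigma L_j^{(\alpha)}(x^2/2)$, where $L_j^{(\alpha)}$ is a Laguerre polynomial. The generating function $\sum_jL_j^{(\alpha)}(t)z^j=(1-z)^{-\alpha-1}e^{-tz/(1-z)}$ gives
$$
L_j^{(\alpha)}=\sum_{l\le j}c_{j-l}\,L_l^{(\alpha-a/2)},
\qquad\text{where}\quad\sum_lc_lz^l=(1-z)^{-a/2}.
$$
Every $c_l$ is positive. Under $t=x^2/2$, the measure $|x|^{2\sigma-a}e^{-x^2/2}dx$ becomes a multiple of $t^{\alpha-a/2}e^{-t}dt$. The polynomials $L_l^{(\alpha-a/2)}$ are orthogonal for this measure, so $M_{ij}\ge0$.

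**Schur's test.** For positive numbers $v_j$, we have $2w_iw_j\le w_i^2v_j/v_i+w_j^2v_i/v_j$. Therefore every finitely supported sequence $w$ satisfies
$$
\sum_{i,j}M_{ij}w_iw_j\le\sum_j\lambda_jw_j^2,
\qquad
\lambda_j=\frac1{v_j}\sum_iM_{ij}v_i .
$$
It suffices to choose $v$ so that $\lambda_j\le\Lambda_{2j+\sigma}(a)$ for every $j$.

**The test function.** Take $v_j=\langle V,e_j\rangle$, where
$$
V(x)=x^\sigma\big(\kappa\,m_{2\sigma+a}-|x|^a\big).
$$
By (5),
$$
v_0=(\kappa-1)m_{2\sigma+a},
\qquad
v_j=\frac{a\,m_{2\sigma+a}}{\sqrt{(2j+\sigma)!}}\prod_{i=1}^{j-1}(2i-a)\quad(j\ge1).
$$
These numbers are positive. Since $a<\frac12$, the function $|x|^{-a}e_j$ lies in $L_2$. Parseval's identity then gives
$$
\sum_iM_{ij}v_i=\big\langle|x|^{-a}e_j,V\big\rangle
=\big\langle e_j,\ \kappa\,m_{2\sigma+a}\,x^\sigma|x|^{-a}-x^\sigma\big\rangle .
$$

For $j\ge1$, another use of (5) yields
$$
\lambda_j=\kappa\,m_{2\sigma-a}\prod_{i=1}^{j-1}\frac{2i+a}{2i-a}.
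$$
This is at most $\Lambda_{2j+\sigma}(a)$, because $m_{2-a}=(1-a)m_{-a}\le m_{-a}$.

For $j=0$, we get
$$
\lambda_0=\frac{\kappa\,m_{2\sigma-a}-1/m_{2\sigma+a}}{\kappa-1}.
$$
Put $c=\cos(\pi a/2)$. By (4), the numerator equals $m_{-a}(\kappa-c)$ when $\sigma=0$. When $\sigma=1$, it equals $m_{-a}\big(\kappa(1-a)-c/(1+a)\big)$, which is smaller.

The definition of $\kappa$ gives $(\kappa-1)^2=1-c$, that is, $\kappa-c=\kappa(\kappa-1)$. Hence $\lambda_0\le\kappa\,m_{-a}=\Lambda_\sigma(a)$. This proves the first inequality.

**The dual inequality.** Put $\Sigma=\sum_ku_k^2/\Lambda_k(a)$ and $\tilde u=\sum_ku_kh_k/\Lambda_k(a)$. The Cauchy–Schwarz inequality and the first inequality give
$$
\Sigma^2=\langle u,\tilde u\rangle^2
\le\mathbb E\big[|X|^au^2\big]\,\mathbb E\big[|X|^{-a}\tilde u^2\big]
\le\mathbb E\big[|X|^au^2\big]\cdot\Sigma .
$$
Since $\Sigma$ is finite, the second inequality follows. ∎

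## Appendix B. Proof of the Transfer Lemma

Let $z$ be uniform on $\{\pm1\}^R$, and let $Z$ be a standard Gaussian vector in $\mathbb R^R$. We use two facts about a multilinear polynomial $Q$ of degree at most $D$ [MOO10; OD14, Chapters 9 and 11].

- **Hypercontractivity.** The $L_4$ norms of $Q(z)$ and $Q(Z)$ are at most $3^{D/2}\|Q\|_2$.
- **Invariance.** Suppose that $\|Q\|_2\le M$ and that all influences of $Q$ are at most $\tau$. Then every $1$-Lipschitz function $\psi$ satisfies $|\mathbb E\psi(Q(z))-\mathbb E\psi(Q(Z))|\le C(D,M)\,\tau^{1/4}$.

Let $U_\rho$ be the noise operator on the cube. It multiplies $\widehat F(I)$ by $\rho^{|I|}$ and is a contraction on every $L_a$. Choose $D$ with $\rho^DM\le\varepsilon/2$. Then $\|U_\rho F-Q_F\|_2\le\varepsilon/2$ on the cube.

By invariance and Kantorovich–Rubinstein duality, we can couple $z$ and $Z$ so that $\Delta=Q_F(z)-Q_F(Z)$ satisfies $\|\Delta\|_1\le C(D,M)\tau^{1/4}$. Hypercontractivity gives $\|\Delta\|_4\le2\cdot3^{D/2}M$. Hence, for $\tau$ small enough,
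$$
\|\Delta\|_2\le\|\Delta\|_1^{1/3}\|\Delta\|_4^{2/3}\le\varepsilon/2 .
$$

Realize this coupling by writing $z$ as a function of $Z$ and one further independent Gaussian coordinate, and set $\widetilde F=U_\rho F(z)$. Then $\|\widetilde F-Q_F(Z)\|_2\le\varepsilon$. Moreover, $\widetilde F$ has the same distribution as $U_\rho F$, so $\|\widetilde F\|_a\le\|F\|_a$ for every $a\in[1,\infty]$. ∎
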